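\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Or}{\mathcal O}
\newcommand{\Rw}{R_{\rm w}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{The KP Normal Form and the Wake of Mach Reflection\\ in Shallow Water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the first corrections to the Kadomtsev--Petviashvili
equation. There are exactly four obstacles to integrability, and for shallow
water they do not all vanish. We compute in closed form the radiation which they
produce in regular reflection and at a Mach triple point. We then prove that no
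family of wake-free steady Euler flows, uniformly bounded in the KP scaling, can
converge to these solitons.
\end{abstract}

\section{Shallow water waves: The higher order KP equation}

Let an ideal fluid of unit depth move irrotationally under unit gravity, without
surface tension. Tildes mark physical variables, $\tilde\eta$ is the elevation,
$\tilde\Phi$ is the velocity potential, and $\e\ll1$ measures the amplitude. The
KP variables are
\[
x=\e^{1/2}(\tilde x-\tilde t),\quad y=\e\tilde y,\quad z=\tilde z,\quad
t=-\tfrac23\e^{3/2}\tilde t,\quad
\tilde\eta=\tfrac23\e\eta,\quad \tilde\Phi=\tfrac23\e^{1/2}\Phi .
\]
The surface is $z=h:=1+\frac23\e\eta$. We write
\[
\phi=\Phi|_{z=h},\qquad (u,v,w)=(\phi_x,\phi_y,\phi_t),\qquad
\Delta=\partial_x^2+\e\partial_y^2 .
\]
The Laplace equation, conservation of mass and the Bernoulli law read
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\Phi_{zz}+\e\Delta\Phi=0\quad(0<z<h),\qquad \Phi_z|_{z=0}=0,\\
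&\eta_x+\tfrac23\e\eta_t=(hu)_x+\e(hv)_y+\Delta\int_0^h(\Phi-\phi)\,dz,\\
&\eta=u+\tfrac23\e w-\tfrac13\e(u^2+\e v^2)
 +\tfrac13(1+\e h_x^2+\e^2h_y^2)\,\Phi_z^2|_{z=h}.
\end{aligned}\right.
\end{equation}
With $\Phi_0=\Phi|_{z=0}$, Taylor's formula gives
\begin{equation}\label{taylor}
\Phi=\Phi_0-\frac{\e z^2}{2}\Delta\Phi_0+\frac{\e^2z^4}{24}\Delta^2\Phi_0
-\e^3\int_0^z\frac{(z-z')^5}{5!}\Delta^3\Phi\,dz' .
\end{equation}
Hence $\Phi_z|_{z=h}=-\e u_x+\Or(\e^2)$, and
\begin{align*}
\int_0^h(\Phi-\phi)\,dz&=\tfrac13\e h^3\Delta\phi+\tfrac2{15}\e^2u_{xxx}+\Or(\e^3),\\
\eta&=u+\tfrac13\e(2w-u^2)+\tfrac13\e^2(u_x^2-v^2)+\Or(\e^3).
\end{align*}
Inserting these in the second line of \eqref{euler}, we obtain
\begin{equation}\label{hKP}
E+\e\Rw=\Or(\e^2),\qquad E:=-4u_t+6uu_x+u_{xxx}+3v_y ,
\end{equation}
where $E=0$ is the KP equation and, with $u_{5x}=\partial_x^5u$,
\begin{align}
\Rw={}&-\tfrac43w_t+2u_{xyy}+\tfrac25u_{5x}+\tfrac83uu_t+\tfrac43u_xw\nonumber\\
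&+2uv_y+4u_yv+2uu_{xxx}+4u_xu_{xx}-2u^2u_x .\label{Rw}
\end{align}

\begin{Remark}
After passing to $\Phi_0$ and eliminating the $t$-derivatives from the
correction, \eqref{hKP} is equation (2.1) of Kodama \cite{K12}. He transforms it
to a normal form which admits one line-soliton, and uses this to compare the KP
solutions for reflection at a wall with real waves. That construction does not
say whether the normal form can be reduced further, or what the remaining terms
do when solitons interact. We answer both questions. Theorem~\ref{NF} gives a
normal form whose coefficients are complete invariants. Theorem~\ref{spectrum}
gives the radiation generated by the remaining terms. Theorem~\ref{main} proves
that this radiation is unavoidable for the full system \eqref{euler}.
\end{Remark}

\section{Normal form for the higher order KP equation}

\subsection{Known normal forms for the KdV and KP equations}

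For the KdV equation, every first correction can be turned into the fifth order
symmetry, and obstacles first appear one order later \cite{K85,HK}. Fokas and Liu
\cite{FL} removed the symmetry term as well, by letting the transformation depend
on the coordinates. We borrow this device.

For the KP equation, the transformation of \cite{K12} (see also \cite{KY})
changes $u$ by a combination of $u_{xx}$, $u^2$, $u_x\partial_x^{-1}u$ and
$\partial_x^{-2}u_{yy}$. The resulting normal form keeps six transverse
correction terms. To our recollection, Hiraoka and Kodama have remarked that such
an ansatz leaves obstacles in the KP case. The theory of degenerate dispersion
laws \cite{ZS} points the same way. What is new below is the complete list of the
obstacles, with a proof that it does not depend on a finite ansatz.

\subsection{The four obstacles}

Give $\phi,\partial_x,\partial_y,\partial_t$ the weights $1,1,2,3$. A
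\emph{correction} is a polynomial of weight $7$ in the derivatives of $\phi$ of
order at least one, invariant under $y\to-y$. The corrections form a space of
dimension $11$, with the monomial basis listed below.

\begin{Definition}
The \emph{obstacles} $\mu=(\mu_1,\dots,\mu_4)$ are the linear forms on
corrections with the values
\[
\begin{array}{c|ccccccccccc}
 &w_t&u_{xxt}&u_{xyy}&u_{5x}&uu_t&u_xw&uv_y&u_yv&uu_{xxx}&u_xu_{xx}&u^2u_x\\ \hline
\mu_1&0&0&3&45&0&0&-1&0&-9&0&2\\
\mu_2&0&0&6&0&0&0&-1&-1&-3&0&1\\
\mu_3&-9&0&0&0&-3&0&0&4&0&0&-2\\
\mu_4&0&-9&-12&0&3&0&4&2&0&0&0
\end{array}
\]
\end{Definition}

A change $\phi\to\phi+\e\chi$ turns the correction $R$ into $R'$ if, on solutions
of $E=0$,
\begin{equation}\label{hom}
L\chi+R=R',\qquad L\chi:=-4\chi_{xt}+6(u\chi_x)_x+\chi_{xxxx}+3\chi_{yy}.
\end{equation}
A solution of $E=0$ has a potential $F=2\ln\tau$ with
\begin{equation}\label{F}
F_x=\phi,\qquad 3F_{yy}=4w-3u^2-u_{xx}.
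\end{equation}
The fourth flow of the KP hierarchy \cite{MJD} is
\begin{equation}\label{G}
3\phi_{t_4}=G:=u_{xy}+3uv+2F_{yt}.
\end{equation}
It is a symmetry, that is, $LG=0$. As candidates for the normal form we take
\begin{align*}
\mathcal L_\nu&=\nu_1u_{xx}^2+\nu_2uu_x^2+\nu_3u^4+\nu_4u_y^2,\\
N_\nu&=-\frac{\delta\mathcal L_\nu}{\delta\phi}
=\left(2\nu_1u_{xxxx}-\nu_2(u_x^2+2uu_{xx})+4\nu_3u^3-2\nu_4u_{yy}\right)_x .
\end{align*}
Their obstacles are
\begin{equation}\label{muN}
\mu(N_\nu)=(90\nu_1+18\nu_2+24\nu_3-6\nu_4,\ \ 6\nu_2+12\nu_3-12\nu_4,\ \
-24\nu_3,\ \ 24\nu_4),
\end{equation}
so that $\nu\mapsto\mu(N_\nu)$ is a bijection.

To exclude other transformations we use the Painlev\'e expansion \cite{WTC}, in
the spirit of the perturbative test of \cite{CFP}. For arbitrary smooth functions
$g,f,a_2,a_4$ of $(y,t)$, the equation $E=0$ has a unique formal \emph{Laurent
solution}
\[
\phi=\frac2\zeta+f+\sum_{j\ge0}\frac{a_j}{j+1}\zeta^{j+1},\qquad \zeta=x+g(y,t).
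\]
Here $F$ is $2\ln\zeta$ plus a power series. Thus every polynomial in $x,y,t$ and
the derivatives of $F$ is a Laurent series in $\zeta$.

\begin{Theorem}\label{NF}
Let $R$ and $R'$ be corrections.
\begin{itemize}
\item[(a)] If $\mu(R)=\mu(R')$, then \eqref{hom} is solved by a linear
combination of
\[
u_x,\qquad F_t,\qquad xw,\qquad \phi u,\qquad yG .
\]
\item[(b)] If $\mu(R)\ne\mu(R')$, there is a Laurent solution $\phi$ for which
\eqref{hom} has no solution $\chi$ such that $\chi_x$ is a Laurent series.
\end{itemize}
In particular, each correction has exactly one normal form $N_\nu$.
\end{Theorem}

\begin{proof}
(a) The Leibniz rule, together with $E=0$, \eqref{F} and $Lu=Lw=LG=0$, gives
\begin{equation}\label{seven}
\begin{aligned}
E_{xx}&=-4u_{xxt}+3u_{xyy}+u_{5x}+6uu_{xxx}+18u_xu_{xx},\\
uE&=-4uu_t+3uv_y+uu_{xxx}+6u^2u_x,\\
L(u_x)&=-12u_xu_{xx},\\
L(F_t)&=6u_xw,\\
L(xw)&=-4w_t+4u_{xxt}+12uu_t+6u_xw,\\
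L(\phi u)&=-4uu_t-4u_xw+6u_yv+4uu_{xxx}+10u_xu_{xx}+18u^2u_x,\\
L(yG)&=16w_t-4u_{xxt}+6u_{xyy}-24uu_t+18uv_y+18u_yv .
\end{aligned}
\end{equation}
By the table, $\mu$ vanishes on the seven right-hand sides. To see that they are
independent, set them equal to zero, together with $u_{5x}$, $uu_{xxx}$, $u^2u_x$
and $u_{xyy}$. The first six give
\[
u_xu_{xx}=u_xw=u_{xxt}=0,\qquad uv_y=\tfrac43uu_t,\qquad w_t=3uu_t,\qquad
u_yv=\tfrac23uu_t,
\]
and the last becomes $60uu_t=0$. These eleven elements therefore form a basis.
By \eqref{muN} the kernel of $\mu$ has dimension seven, so it is spanned by
\eqref{seven}.

(b) By (a), it suffices to prove that $\nu=0$ if $L\chi+N_\nu=0$ has, for every
Laurent solution, a solution $\chi=\chi_0+m(y,t)\ln\zeta$ with $\chi_0$ a Laurent
series. Write $\equiv$ for equality modulo $y$- and $t$-derivatives. The
coefficients of $\zeta^{-3},\zeta^{-2},\zeta^0,\zeta^2$ in $E=0$ give
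\begin{gather*}
a_0=\tfrac23g_t-\tfrac12g_y^2,\qquad a_1=\tfrac12g_{yy},\qquad
6a_3=3f_{yy}+3g_{yy}a_0+6g_ya_{0,y}-4a_{0,t},\\
24a_5+24a_1a_2+6g_ya_{2,y}-4a_{2,t}+\tfrac32a_{1,yy}=0 .
\end{gather*}
Thus $a_5\equiv-\frac12a_1a_2$. From $u=-2\zeta^{-2}+\sum a_j\zeta^j$ we read off
the residues in $\zeta$:
\begin{align*}
\Res u_{xx}^2&=-480a_5, &
\Res u^4&=-32a_5+48(a_1a_2+a_0a_3)-24a_0^2a_1,\\
\Res u_y^2&=24g_y^2a_3+8g_ya_{2,y}, &
\Res uu_x^2&=-64a_5+16a_1a_2+24a_0a_3 .
\end{align*}
With $\mu_1=\mu_1(N_\nu)$, it follows that
\begin{equation}\label{res}
\Res\mathcal L_\nu\equiv\tfrac83\mu_1a_1a_2
+24\left((\nu_2+2\nu_3)a_0+\nu_4g_y^2\right)a_3-24\nu_3a_0^2a_1 .
\end{equation}

The coefficient of $\ln\zeta$ in $L\chi$ must vanish. So $m_{yy}=0$, and
$L(m\ln\zeta)=30m\zeta^{-4}+\Or(\zeta^{-3})$. Now give $g,f,a_2$ compactly
supported variations. Then $L\,\delta\phi=0$. The operator $L$ is formally
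symmetric, and $\Res$ kills $x$-derivatives and commutes with
$\partial_y,\partial_t$. Multiplying $L\chi+N_\nu=0$ by $\delta\phi$, we
therefore find
\[
\iint\delta\Res\mathcal L_\nu\,dy\,dt
=\iint\Res\bigl(\delta\phi\,L(m\ln\zeta)\bigr)\,dy\,dt .
\]
If only $a_2$ varies, then $\delta\phi=\frac13\delta a_2\,\zeta^3+\Or(\zeta^4)$,
and we get $\frac83\mu_1a_1=10m$. Since $m_{yy}=0$ and $g$ is arbitrary,
$\mu_1=0$. Hence $m=0$ for every Laurent solution.

Varying $f$ now gives $((\nu_2+2\nu_3)a_0+\nu_4g_y^2)_{yy}=0$ for all $g$, so
$\nu_2+2\nu_3=\nu_4=0$. Only the last term of \eqref{res} is left. The part of
$a_0^2a_1$ which is cubic in $g$ is $\frac29g_t^2g_{yy}$, and its variational
derivative $\frac49(g_{yt}^2-g_{yy}g_{tt})$ is not identically zero. Hence
$\nu_3=0$, and then $\nu=0$.
\end{proof}

\begin{Example}\label{water}
For water waves, \eqref{Rw} gives
\[
\mu(\Rw)=(0,-2,24,0),\qquad \nu=(-\tfrac1{15},\tfrac53,-1,0).
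\]
The transformation is
\[
\chi=-\tfrac3{10}u_x+\tfrac1{15}F_t-\tfrac35xw-\tfrac7{15}\phi u-\tfrac1{15}yG,
\]
since \eqref{seven} yields $L\chi+\Rw-N_\nu=\frac8{15}E_{xx}+\frac4{15}uE$. The
normal form is
\[
4u_t=6uu_x+u_{xxx}+3\partial_x^{-1}u_{yy}
-\e\left(\tfrac2{15}u_{xxxx}+\tfrac{10}3uu_{xx}+\tfrac53u_x^2+4u^3\right)_x
+\Or(\e^2).
\]
All the transverse corrections have disappeared. By Theorem~\ref{NF}(b), the
remaining correction cannot be removed by any transformation which keeps $u$
meromorphic, and this class contains those of \cite{K12}. Allowing the fifth KP
flow in the normal form does not help, because $L(t\phi_{t_5})=-4u_{t_5}$. So,
unlike its KdV reduction, \eqref{hKP} is not asymptotically integrable at the
first correction.
\end{Example}

\section{The steady KP solitons}

From now on all waves are steady. They depend on $x,t$ through $x+ct$ with $c>0$
fixed, so their physical speed is $1+\frac23c\e$. We replace $\partial_t$ by
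$c\partial_x$ and set $t=0$. To a point $(K,r)$ of the conic
\begin{equation}\label{conic}
K^2+3r^2=4c
\end{equation}
we attach
\[
p=\tfrac12(-r+K),\qquad q=\tfrac12(-r-K),\qquad
\theta=K\left(x-ry+(r^3-2cr)t_4\right).
\]
The coefficients of $x,y,t_4$ in $\theta$ are $p^n-q^n$ with $n=1,2,4$. The
polynomial $\xi^3-c\xi$ takes the same value at $p$, $q$ and $r$. The variable
$t_4$ is set to zero after differentiation.

Take two real points $(K_j,r_j)$ of \eqref{conic} with $K_j>0$ and $r_1\ne r_2$.
We consider the solitons $\phi=2\partial_x\ln\tau$ with
\begin{equation}\label{tau}
\tau=1+e^{\theta_1}+e^{\theta_2}+Ae^{\theta_1+\theta_2},\qquad
A=\frac{(K_1-K_2)^2-(r_1-r_2)^2}{(K_1+K_2)^2-(r_1-r_2)^2}\in[0,\infty).
\end{equation}
The crests are asymptotically parallel to the lines $x=r_jy$. One always has
$A\neq1$. The soliton is of O-type for $A>1$ and of P-type for $0<A<1$. For $A=0$
it is a resonant Y-soliton, with a third crest of slope $r_0=-r_1-r_2$. All these
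slopes satisfy $|r_j|<r_*:=\sqrt{4c/3}$.

\begin{Example}
Regular reflection at the wall $y=0$ is the case $r_2=-r_1<0$ with Miles
parameter $k=r_1/K_1>1$. Then $A=(1-k^{-2})^{-1}$. For $k<1$ one has Mach
reflection, described by the $(3142)$-type soliton \cite{M,K12}. As its stem
grows, each triple point tends to a Y-soliton. This is the case $A=0$, with the
$x$-axis along the path of the triple point.
\end{Example}

Linear waves correspond to the points of \eqref{conic} with $K=i\varkappa$,
$\varkappa>0$, and $|r|>r_*$. For such a point put
\begin{equation}\label{omega}
\omega=e^{\theta}\,\frac{1+\rho_1e^{\theta_1}+\rho_2e^{\theta_2}
+A\rho_1\rho_2e^{\theta_1+\theta_2}}{\tau},\qquad
\rho_j=\frac{(K-K_j)^2-(r-r_j)^2}{(K+K_j)^2-(r-r_j)^2}.
\end{equation}
For a constant $\delta$, the product $\tau(1+\delta\omega)$ is the three-soliton
$\tau$-function of the KP hierarchy \cite{MJD}. In particular it satisfies
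\eqref{F} and \eqref{G}, and $L\omega_x=0$.

We need to integrate over the plane functions which oscillate along the crests.
Let $\mathcal P$ be the algebra of polynomials in $x$, $y$, $1/\tau$,
$e^{\theta_1}/\tau$ and $e^{\theta_2}/\tau$. It is closed under differentiation.
Put
\[
D=\prod_j(\partial_y+r_j\partial_x),\qquad d=\prod_jK(r-r_j)\neq0,
\]
where $j$ runs over the two or three slopes. In a narrow sector around a crest,
$g\in\mathcal P$ is exponentially close to a polynomial in $y$ whose coefficients
depend on $x-r_jy$. Outside these sectors it is exponentially close to a
polynomial. The same holds for its derivatives, so $D^ng$ decays exponentially
for large $n$. We define
\begin{equation}\label{reg}
\langle e^\theta g\rangle=d^{-n}\iint e^\theta D^ng\,dx\,dy .
\end{equation}
Integration by parts shows that this is independent of $n$, and that it vanishes
on $x$- and $y$-derivatives of elements of $e^\theta\mathcal P$.

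\section{Radiation from the soliton solutions}

\begin{Definition}
The \emph{radiation amplitude} of the soliton \eqref{tau} is
$M(r)=\langle\Rw\,\omega_x\rangle$.
\end{Definition}

The name is justified in Section~\ref{sec:wake}. The amplitude can be computed
because $\mu_1(\Rw)=0$. On steady waves, such a correction acts like a multiple
of the Lagrangian density $\partial_{t_4}^2\ln\tau$. We set
\[
\Lambda=(r-r_1)(r-r_2)(r+r_1+r_2).
\]

\begin{Proposition}\label{key}
If $R$ is a correction with $\mu_1(R)=0$, then
\[
\langle R\,\omega_x\rangle=-\tfrac16\mu_2(R)K^2\Lambda^2\langle\omega\rangle .
\]
In particular, $M=\frac13K^2\Lambda^2\langle\omega\rangle$.
\end{Proposition}

\begin{proof}
Since $L\omega_x=0$, we have $\langle\omega_xL\chi\rangle=0$ for
$\chi\in\mathcal P$. For steady waves,
\[
L(x)=6u_x,\qquad L\phi=6uu_x,\qquad L(xu)=-8cu_x+18uu_x+4u_{xxx}.
\]
So the form $R\mapsto\langle R\,\omega_x\rangle$ vanishes on $u_x$, $uu_x$ and
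$u_{xxx}$. Hence it vanishes on $w_t$, $u_{xxt}$, $uu_t$ and $u_xw$. As
$u_x,\phi u,yG\in\mathcal P$, it vanishes on all of \eqref{seven}. It is
therefore a combination of the $\mu_j$, and its values on $w_t$ and $u_{xxt}$
show that only $\mu_1$ and $\mu_2$ occur. It remains to evaluate it on one
correction with $\mu_1=0$ and $\mu_2\ne0$.

Take $F=2\ln(\tau(1+\delta\omega))$ with $\delta$ small, and let $\phi,u,v$ refer
to this $F$ for the moment. Put $\partial_*=3\partial_{t_4}-2c\partial_y$. By
\eqref{G}, $\partial_*\phi=Q:=v_{xx}+3uv$. We claim that
\begin{equation}\label{F44}
\partial_*^2F=Q_{xy}+3vQ+3(uv_{xy}-u_xv_y)-\tfrac32u_y^2
-\tfrac12(u_{xx}+3u^2)^2+c(2u_x^2+4u^3).
\end{equation}
Indeed, $v_x=u_y$ and $3v_y=(4cu-u_{xx}-3u^2)_x$ show that both sides have the
$x$-derivative $Q_{xxy}+3vQ_x+3uQ_y$. For $x\ll0$, both sides are power series in
$e^{\theta_1},e^{\theta_2},\delta e^\theta$ without constant term. They have mean
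zero as $x\to-\infty$, and the claim follows.

Apart from its last term, the right side of \eqref{F44} differs by a divergence
from
\[
\mathcal L_*=-\tfrac{21}2u_y^2+9uv^2-\tfrac12u_{xx}^2+6uu_x^2-\tfrac92u^4 .
\]
The corresponding correction is
\[
R_*=-\frac{\delta\mathcal L_*}{\delta\phi}
=21u_{xyy}-u_{5x}+18uv_y+36u_yv-12uu_{xxx}-24u_xu_{xx}-54u^2u_x ,
\]
with $\mu_1(R_*)=0$ and $\mu_2(R_*)=54$. The last term of \eqref{F44} contributes
only $u_{xxx}$ and $uu_x$. Differentiating \eqref{F44} at $\delta=0$, we thus get
$\langle R_*\omega_x\rangle=-\langle\partial_*^2\omega\rangle$.

Finally, let $\hat\partial$ be the operator
$\partial_{t_4}-\alpha_1\partial_x-\alpha_2\partial_y$ with constant coefficients
which kills $\theta_1$ and $\theta_2$. Then $\hat\partial\theta/K$ is a monic
cubic in $r$ without quadratic term, which vanishes at $r_1$ and $r_2$. So it
equals $\Lambda$, and $\hat\partial\omega=K\Lambda\omega$. This gives
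$\langle\partial_*^2\omega\rangle=9K^2\Lambda^2\langle\omega\rangle$.
\end{proof}

At $t_4=0$ we have $\theta=s_1\theta_1+s_2\theta_2$ and
$d\theta_1d\theta_2=J\,dx\,dy$, where
\[
s_1=\frac{K(r-r_2)}{K_1(r_1-r_2)},\qquad s_2=\frac{K(r-r_1)}{K_2(r_2-r_1)},\qquad
J=K_1K_2|r_1-r_2| .
\]
We also put $s_0=-s_1-s_2$ and $H_{mn}={}_2F_1(s_1+m,s_2+n;1;1-A)$.

\begin{Theorem}\label{spectrum}
Every soliton \eqref{tau} radiates. More precisely:
\begin{itemize}
\item[(a)] For a Y-soliton,
\begin{equation}\label{MY}
|M|^2=\frac{\pi^3\varkappa^5\,|\Lambda|\,(3r^2-c)}
{9\sinh\pi|s_0|\,\sinh\pi|s_1|\,\sinh\pi|s_2|},
\end{equation}
which is positive for all $|r|>r_*$.
\item[(b)] For a soliton of O- or P-type,
\begin{equation}\label{MX}
M=\frac{\pi^2K^2\Lambda^2}{3J\sin\pi s_1\,\sin\pi s_2}
\left(H_{00}-\rho_1H_{10}-\rho_2H_{01}+A\rho_1\rho_2H_{11}\right),
\end{equation}
and the zeros of $M$ in $|r|>r_*$ are isolated.
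\end{itemize}
\end{Theorem}

\begin{proof}
Let $(\operatorname{Re}s,\operatorname{Re}s')$ lie inside the Newton polygon of
$\tau$. Integrating first in $\theta_1$ and then using Euler's integral, we have
\[
\iint\frac{e^{s\theta_1+s'\theta_2}}{\tau}\,d\theta_1d\theta_2=
\begin{cases}
\Gamma(s)\Gamma(s')\Gamma(1-s-s'),&A=0,\\[1ex]
\dfrac{\pi^2\,{}_2F_1(s,s';1;1-A)}{\sin\pi s\,\sin\pi s'},&A>0.
\end{cases}
\]
For each term of $\omega$, the expression \eqref{reg} is meromorphic in
$(s_1,s_2)$ near $i\mathbb R^2$. On an open part of this region it is a
convergent integral of the above type. By continuation, $\langle\omega\rangle$
may be computed term by term. With Proposition~\ref{key}, this proves \eqref{MX}.
For $A=0$ it gives
\[
J\langle\omega\rangle=\Gamma(s_0)\Gamma(s_1)\Gamma(s_2)\,(s_0+\rho_1s_1+\rho_2s_2).
\]

(a) The condition $A=0$ means $q_1=q_2$ or $p_1=p_2$. The reflection $y\to-y$
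exchanges the two cases, so we assume the first. Then $r_0=q_1$, $r_1=p_2$ and
$r_2=p_1$. Let $\Pi_0(\xi)=\prod_{j=0}^2(\xi-r_j)$, so that
$\Pi_0(q)=\Pi_0(r)=\Lambda$. The numbers $s_0,s_1,s_2$ are
$K(r_j-r)/\Pi_0'(r_j)$ for $j=0,2,1$, and
$\rho_j=\frac{(p-p_j)(q-r_0)}{(q-p_j)(p-r_0)}$. Partial fractions give
\[
s_0+\rho_1s_1+\rho_2s_2
=\frac{q-r_0}{p-r_0}\sum_{j=0}^2\frac{K(r_j-r)(p-r_j)}{(q-r_j)\Pi_0'(r_j)}
=\frac{q-r_0}{p-r_0}\cdot\frac{K^2(q-r)}{\Lambda}.
\]
Now \eqref{MY} follows from $q=\bar p$, $|q-r|^2=3r^2-c$,
$|s_0s_1s_2|=\varkappa^3|\Lambda|/J^2$ and
$|\Gamma(i\xi)|^2=\pi/(\xi\sinh\pi\xi)$.

(b) Put $\sigma_j=\rho_j-1$. The identity $\langle e^\theta\rangle=0$ reads
$H_{00}-H_{10}-H_{01}+AH_{11}=0$. So the bracket in \eqref{MX} is
$\sigma_1\sigma_2\mathcal H$, with
\[
\mathcal H=AH_{11}+\frac{H_{01}-H_{00}}{\sigma_2}+\frac{H_{10}-H_{00}}{\sigma_1}.
\]
This function is meromorphic on the complex conic \eqref{conic}, which is
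connected. It suffices to show that it is not identically zero. Let $K\to0$ and
$r\to\pm r_*$. Then $AH_{11}\to1$ and $K/\sigma_j\to-(r-r_j)(r+2r_j)/(2K_j)$,
while
\[
H_{01}-H_{00}=-s_1\ln A+\Or(K^2),\qquad H_{10}-H_{00}=-s_2\ln A+\Or(K^2).
\]
Therefore
\[
\mathcal H\to1+\frac{\pm3r_*(r_1+r_2)-2(r_1^2+r_1r_2+r_2^2)}{2K_1K_2}\,\ln A .
\]
If $r_1+r_2\ne0$, the two limits differ, because $A\ne1$. If $r_1+r_2=0$, then
$k=|r_1|/K_1>1$, and both limits equal $1+k^2\ln(1-k^{-2})<0$.
\end{proof}

\section{Shallow water waves: The wake of the Mach reflection}\label{sec:wake}

\subsection{Previous results}

Miles \cite{M} described both kinds of reflection by patterns made of solitary
waves alone. The higher order theory of \cite{K12,KY} keeps these patterns and
corrects their parameters. It has been compared with Euler simulations
\cite{KnY}, and it is still the reference for the recent basin experiments of
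Leduque et al.\ \cite{Le}. The modulation theories \cite{RHB,WH} and the
stability theorem for Y-solitons \cite{Mi} concern the uncorrected KP equation.

Radiation from collisions has been calculated formally in other regimes. For a
head-on collision it is of third order in the amplitude \cite{SM}. For an
overtaking collision it is absent at the first correction to the KdV equation
\cite{HK}. Oblique collisions of a large wave with a small one were treated in
\cite{Jo,Ka}. We know of no earlier calculation for the strong oblique
interactions of Miles, where the radiation turns out to be of second order in the
amplitude.

\subsection{The reflection coefficient of a steady wave}

We measure the wake by an entry of the scattering matrix of the Boussinesq
operator \cite{DTT}, with $y$ in the role of time. The idea of following
scattering data under a perturbation is classical \cite{KN}, and it was applied
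to the KdV obstacle in \cite{HK}. We need the following exact version.

Fix $r>r_*$. Put $\Pi(\xi)=(\xi-p)(\xi-q)(\xi-r)$ and
$\mathcal G(x)=\sum_{\xi=p,q,r}e^{\xi x}/\Pi'(\xi)$. For $V=V_1\partial_x+V_0$
with coefficients in $L^1(\mathbb R)$, define $\psi$ and $b[V]$ by
\[
\psi(x)=e^{px}+\int_x^\infty\mathcal G(x-x')(V\psi)(x')\,dx',\qquad
b[V]=\int e^{-qx}\,V\psi\,dx .
\]
Then $(\Pi(\partial_x)+V)\psi=0$. Iteration expresses $b$ as a series whose $n$th
term is an integral over $x_1<\dots<x_n$. We have
$\operatorname{Re}p=\operatorname{Re}q=-r/2$, and
$|\mathcal G|+|\mathcal G'|\le Ce^{-rx/2}$ for $x\le0$. So this term is at most
$(C\|V\|_{L^1})^n/n!$. Thus $b$ is an entire function of $V$, and it is bounded
and Lipschitz on bounded sets. Differentiating the series gives
\begin{equation}\label{db}
\delta b=\int\psi^*\,\delta V\,\psi\,dx,
\end{equation}
where $\psi^*$ solves the adjoint equation and $\psi^*\sim e^{-qx}$ as
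$x\to-\infty$. To a steady $\phi$ we attach
\[
V=\tfrac32u\,\partial_x+\tfrac34(u_x+v),\qquad B(y)=e^{-Kry}\,b[V].
\]
The linear part of $B$ is $\frac34\int e^\theta(v-ru)\,dx$. So $B$ is a nonlinear
Fourier coefficient which detects the linear wave $e^{-\theta}$.

\begin{Proposition}\label{scat}
The reflection coefficient has the following properties.
\begin{itemize}
\item[(a)] If the derivatives of $\phi$ are bounded in $L^1(\mathbb R_x)$,
locally uniformly in $y$, then
\[
B'(y)=\tfrac14e^{-Kry}\int E\,\psi\psi^*\,dx .
\]
\item[(b)] Let $V=\sum_{j=1}^nV^j(x-e_jy)$, where the coefficients of $V^j$ are
bounded by $Ce^{-\gamma|x|}$ and $|e_i-e_j|\ge\gamma>0$ for $i\ne j$. Then for
$\pm y\ge1$,
\[
b[V]=\sum_\lambda c^\pm_\lambda e^{K\lambda y}+\Or(e^{-\gamma'|y|}),
\]
where $\lambda$ runs over the sums $\sum n_je_j$ with $n_j\in\{0,\pm1\}$. The rate
$\gamma'>0$ and the bounds on the constants $c^\pm_\lambda$ and on the error
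depend only on $n,C,\gamma,r,c$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Let $\mathsf L_3=\Pi(\partial_x)+V$ and $\mathsf L_2=\partial_x^2+u$.
Expanding the commutator gives
$\partial_y\mathsf L_3=[\mathsf L_2,\mathsf L_3]+\frac14E$. Moreover
$\psi^*\mathsf L_3f=\partial_xW(f)$, where
\[
W(f)=\psi^*f_{xx}-\psi^*_xf_x+\psi^*_{xx}f+(V_1-c)\psi^*f .
\]
As $x\to-\infty$ we have $\psi=Te^{px}+be^{qx}/\Pi'(q)+o(e^{-rx/2})$, with $T$
independent of $x$. Hence $W(\psi)=b$, and $W(\mathsf L_2\psi)\to q^2b$ at
$-\infty$. As $x\to+\infty$ we have $\mathsf L_2\psi=p^2\psi+o(e^{-rx/2})$ and
$\psi^*=\Or(e^{rx/2})$, so $W(\mathsf L_2\psi)\to p^2b$. All these estimates may
be differentiated in $x$. It follows that
\[
\int\psi^*[\mathsf L_2,\mathsf L_3]\psi\,dx=-(p^2-q^2)b=Krb,
\]
and \eqref{db} gives the result.

(b) Expand the series for $b$ multilinearly in the $V^j$. First discard the part
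of each integral in which a variable is farther than $\gamma|y|/3$ from the
centre $e_jy$ of its factor. The variables then fall into consecutive groups,
separated by at least $\gamma|y|/3$. Next drop the term $e^{rx}$ from each kernel
which joins two groups, so that the integral splits into products over the
groups. Finally restore the full range of integration within each group. By the
factorial bound, each step changes $b$ by $\Or(e^{-\gamma'|y|})$. After a
translation, the $j$th group contributes a constant times $e^{(\xi'-\xi)e_jy}$
with $\xi,\xi'\in\{p,q\}$.
\end{proof}

\subsection{The wake for the Euler equations}

Put $\|f\|_y=\sum_{1\le|\alpha|\le6}\int|\partial^\alpha f(x,y)|\,dx$, where
$\partial^\alpha$ denotes derivatives in $x$ and $y$.

\begin{Definition}\label{conv}
Let $(\eta^\e,\Phi^\e)$, $\e\to0$, be smooth steady solutions of \eqref{euler} in
the strips $|y|\le1/\e$. They have the \emph{KP limit} $\phi^0$ if
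\begin{itemize}
\item[(i)] for each $\alpha$, the functions $\partial^\alpha\eta^\e$ and
$\sup_z|\partial^\alpha\nabla_{x,y}\Phi^\e|$ are bounded in
$L^1\cap L^\infty(\mathbb R_x)$, uniformly in $y$ and $\e$;
\item[(ii)] $\|\phi^\e-\phi^0\|_y\to0$ for each $y$.
\end{itemize}
A \emph{system of plane waves} $S^\e$ is given in each half-plane $\pm y>0$ by a
sum $\sum_jf_j^\e(x-e_j^\e y)$ with a fixed number of terms. We require that the
derivatives of $f^\e_j$ of orders $1$ to $6$ are bounded by $Ce^{-\gamma|x|}$
uniformly in $\e$, and that the slopes in each sum converge to distinct limits.
\end{Definition}

No rate of convergence is assumed in (ii). The profiles $f_j^\e$ are otherwise
arbitrary. They may be exact solitary waves, with any corrections to their
amplitudes, angles and phases. We fix a smooth function $\beta$ which equals $1$
on $[-1,1]$ and is supported in $[-2,2]$. Then $\int\beta(y/Y)B'(y)\,dy$ is the
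difference of two averages of $B$, taken over $Y\le\pm y\le2Y$.

\begin{Theorem}\label{main}
Suppose that steady solutions of \eqref{euler} have as KP limit a soliton
\eqref{tau} of O-, P- or Y-type.
\begin{itemize}
\item[(a)] For every $r>r_*$,
\[
\lim_{Y\to\infty}\lim_{\e\to0}\frac1\e\int\beta(y/Y)\,\partial_yB^\e\,dy
=-\frac{T}{4K}\,M(r),
\]
where $T=\lim_{x\to-\infty}e^{-px}\psi\ne0$ is computed for the soliton.
\item[(b)] For every system of plane waves $S^\e$ there are $c_0,\ell_0>0$ such
that, for all $Y_0\ge1$ and $0<\ell\le\ell_0$,
\begin{equation}\label{lower}
\liminf_{\e\to0}\int_{Y_0\le|y|\le\ell/\e}\|\phi^\e-S^\e\|_y\,dy\ \ge\ c_0\ell .
\end{equation}
\end{itemize}
Thus the mean distance from plane waves is at least of order $\e$, however large
a neighbourhood of the interaction is removed. In particular the solutions are
not wake-free: $\|\phi^\e-S^\e\|_y$ cannot be bounded by an integrable function
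of $y$ which is independent of $\e$.
\end{Theorem}

\begin{proof}
The $z$-derivatives of $\Phi$ are controlled by the horizontal ones, because
$\Phi_z=-\e\int_0^z\Delta\Phi\,dz'$. So (i) also bounds the derivatives of
$\phi^\e$. By \eqref{taylor}, the remainder in \eqref{hKP} is $\e^2$ times a
finite sum of products of quantities bounded by (i). It is therefore $\Or(\e^2)$
in $L^1(\mathbb R_x)$, uniformly in $y$. Proposition~\ref{scat}(a) gives
\begin{equation}\label{Bm}
4\,\partial_yB^\e=-\e m^\e+\Or(\e^2),\qquad
m^\e(y):=e^{-Kry}\int\Rw(\phi^\e)\,\psi\psi^*\,dx .
\end{equation}
The functions $m^\e$ are uniformly bounded. By (ii) they converge pointwise to
the function $m^0$ of the soliton.

(a) Let $\tau_p$ and $\tau_q$ arise from $\tau$ on multiplying $e^{\theta_j}$ by
$\frac{p-p_j}{p-q_j}$ and by $\frac{q-q_j}{q-p_j}$, respectively. The Baker
functions $e^{px}\tau_p/\tau$ and $e^{-qx}\tau_q/\tau$ solve $\mathsf L_3\psi=0$
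and its adjoint \cite{MJD}. Comparing normalizations, we find
$\psi=Te^{px}\tau_p/\tau$ and $\psi^*=e^{-qx}\tau_q/\tau$, with
$T=\lim_{x\to+\infty}\tau/\tau_p\ne0$. The differential Fay identity \cite{AvM}
states that $\omega_x=Ke^\theta\tau_p\tau_q/\tau^2$. Hence
\[
m^0=\frac TK\,I,\qquad I(y):=\int\Rw\,\omega_x\,dx .
\]
Write $\Rw\omega_x=e^\theta g$. The function $g\in\mathcal P$ decays
exponentially away from the crests. So, as $y\to\pm\infty$, $I$ is exponentially
close to a combination of the oscillating functions $e^{K(r_j-r)y}$. Also
\[
\int e^\theta Dg\,dx=\prod_j\bigl(\partial_y+K(r-r_j)\bigr)I ,
\]
and $Dg$ decays exponentially. We multiply by $\beta(y/Y)$ and integrate. The
terms containing a derivative of $I$ tend to zero, and \eqref{reg} gives
\begin{equation}\label{lim}
\lim_{Y\to\infty}\int\beta(y/Y)\,m^0\,dy=\frac TK\,M .
\end{equation}
Together with \eqref{Bm}, this proves (a).

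(b) By Theorem~\ref{spectrum} we can choose $r>r_*$ so that $M(r)\ne0$ and $r$
differs from the limits of all the sums $\sum n_je_j^\e$, $n_j\in\{0,\pm1\}$. Put
\[
d^\e(y)=\|\phi^\e-S^\e\|_y+e^{-\gamma'|y|}
\]
with $\gamma'>0$ small. For complex $|\xi|\le1$, the coefficients of
$V(\phi^\e)+\xi\Rw(\phi^\e)$ are within $\Or(d^\e)$ in $L^1$ of the sum of the
same expressions for the individual plane waves. We apply
Proposition~\ref{scat}(b) and the Lipschitz bound for $b$. The value at $\xi=0$
gives $B^\e$. By \eqref{db}, the derivative at $\xi=0$ gives $m^\e$, and we
compute it by Cauchy's formula on $|\xi|=1$. So on each half-line $\pm y\ge1$,
both $B^\e$ and $m^\e$ are trigonometric polynomials up to $\Or(d^\e)$. These
polynomials have a bounded number of terms, bounded coefficients, and frequencies
bounded away from zero.

Let $\ell\le1$ and let $\delta$ be the left side of \eqref{lower}. We may assume
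that it is finite, and we pass to a sequence along which it is attained. Below,
$C$ does not depend on $\e$, $\ell$, $Y_0$ or $Y_1$. Take $Y=\ell/(2\e)$,
multiply \eqref{Bm} by $\beta(y/Y)/\e$ and integrate by parts. The trigonometric
part of $B^\e$ contributes $o(1)$, so
\[
\left|\int\beta(y/Y)m^\e dy\right|
\le\frac8\ell\left|\int\beta'(y/Y)B^\e dy\right|+C\ell
\le C\left(\frac\delta\ell+\ell\right)+o(1).
\]
Next fix $Y_1\ge Y_0$. The function $\beta(y/Y)-\beta(y/Y_1)$ is supported in
$Y_1\le|y|\le2Y$, and its second derivative has $L^1$-norm $\Or(1/Y_1)$. Two
integrations by parts in the trigonometric part of $m^\e$ give
\[
\left|\int\bigl(\beta(y/Y)-\beta(y/Y_1)\bigr)m^\e dy\right|
\le C\left(\delta+\frac1{Y_1}\right)+o(1).
\]
We combine the two estimates, let $\e\to0$, and then let $Y_1\to\infty$. By
\eqref{lim},
\[
0<|TM/K|\le C(\delta/\ell+\ell).
\]
For small $\ell$ this is \eqref{lower}. The last assertion follows on letting
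$Y_0\to\infty$.
\end{proof}

Theorem~\ref{main} excludes the wake-free patterns, and it fixes the radiation of
any steady flow with such a KP limit. It does not construct the radiating flows.
For Mach reflection it concerns the steady triple point, and not the transient in
which the stem forms.

\begin{Remark}
The following two consequences are formal, and they are not used above. Assume
that the wake is a linear wave train lying behind all the crests. Then $B$
vanishes on one side of the interaction and equals $-\frac32rT\hat u$ on the
other, where $\hat u=\int e^\theta u_{\rm wake}\,dx$. Theorem~\ref{main}(a) and
its mirror image give the spectrum
\[
\hat u=-\frac{\e\,M(r)}{6|r|K}.
\]
The physical elevation of the wake is therefore of order $\e^2$.

For regular reflection, the momentum flux through a line $y={\rm const}$ is
conserved and vanishes at the wall. At leading order it is $\int uv\,dx$. A
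soliton carries the amount $\frac23|r_j|K_j^3$, and the wake carries
$\frac1\pi\int_0^\infty|r||\hat u|^2d\varkappa$. Balancing these along the conic
\eqref{conic}, we obtain for the reflected and incident amplitudes
\[
\frac{a_{\rm refl}}{a_{\rm inc}}\simeq
1-\frac{\e^2\,r_1}{4\pi K_1^3(9r_1^2-K_1^2)}
\int_0^\infty\frac{|M(r)|^2}{r\varkappa^2}\,d\varkappa,\qquad
r=\sqrt{\frac{4c+\varkappa^2}{3}},
\]
with $M$ given by \eqref{MX}. This predicts that the reflected wave is lower than
the incident wave for every $k>1$, whereas the two are equal in the theories of
\cite{M,K12,KY}.
\end{Remark}

\end{document}
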